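\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\let\on=\operatorname
\def\R{\mathbb R}
\def\Id{\on{Id}}
\def\Diff{\on{Diff}}
\def\dist{\on{dist}}
\def\dv{\on{div}}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\p{\partial}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}
\title[The geodesic distance of the $H(\mathrm{div})$-metric]
{Generalized flows and the geodesic distance of the $H(\mathrm{div})$-metric on diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geodesics of the right-invariant $H(\dv)$-metric on the diffeomorphism group of a compact manifold $M$ solve a multi-dimensional Camassa--Holm equation. A square root transform maps this group isometrically to a space of functions with values in a Euclidean cone. Gallou\"et, Natale and Vialard relaxed the geodesic problem to measures on paths in this cone, and left open whether the relaxation is tight when $\dim M\geq 2$. We answer this question for oriented manifolds with smooth or empty boundary. The relaxation computes the geodesic distance between all isotopic diffeomorphisms if and only if $\dim M\geq 3$ and $M$ is simply connected. In this case we also describe the metric completion and give a sharp bound for the diameter. In all other cases we find diffeomorphisms whose relaxed distance to the identity tends to zero while their geodesic distance does not.
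\end{abstract}

\maketitle

\section{Introduction}

Right-invariant metrics on diffeomorphism groups occur in fluid mechanics, where geodesics are the motions of a fluid \cite{Arnold}, and in shape analysis, where the length of a path measures the size of a deformation. In both fields one would like to compute the geodesic distance. For metrics of low order this is difficult, because minimizing sequences can oscillate and their limits need not be paths of diffeomorphisms.

We consider a compact Riemannian manifold $M$ of dimension $d$ and the right-invariant metric given on vector fields by
\begin{equation}\label{eq:metric}
G(u,u)=\int_M |u|^2+\tfrac14(\dv u)^2\,dx\,.
\end{equation}
Other positive weights for the two terms are obtained, up to a constant factor, by rescaling $M$. Michor and Mumford \cite{MM} showed that this \emph{$H(\dv)$-metric}, unlike the $L^2$-metric, has a non-degenerate geodesic distance. For $d=1$ its geodesic equation is the Camassa--Holm equation.

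One way to deal with oscillations is to let particles split and cross. A flow then becomes a measure on a space of paths, and the geodesic problem becomes a linear program. Such a relaxation is called \emph{tight} if it has the same infimum as the original problem. Only then does it compute the geodesic distance. The purpose of this article is to decide when the known relaxation of \eqref{eq:metric} is tight.

\subsection{Relaxed geodesic problems and related work}

For incompressible fluids, generalized flows were introduced by Brenier \cite{Brenier}. Shnirelman \cite{Sh85,Sh94} proved that they compute the $L^2$-distance between volume preserving diffeomorphisms of the cube when $d\geq3$. For $d=2$ they do not, because trajectories can braid; see \cite{ER,GL,Sh94} and the survey \cite{KMS}.

For compressible motions the particles change their volume, and a further idea is needed. Bauer, Bruveris, Marsland and Michor \cite{BBMM} multiply a geometric quantity by the square root of the length element of a curve. This turns a reparameterization invariant metric into the pullback of a flat $L^2$-metric, and the elastic metrics arise from functions with values in a Euclidean cone. Transforms of this kind were found for the homogeneous $\dot H^1$-metric in \cite{Lenells,KLMP} and for the Camassa--Holm metric on the circle in \cite{BBM}. Gallou\"et and Vialard \cite{GV} represented \eqref{eq:metric} in all dimensions as an $L^2$-metric on maps into the cone over $M$.

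The closest earlier work is that of Gallou\"et, Natale and Vialard \cite{GNV}. They define generalized flows on this cone and prove that minimizers exist. They show that on convex domains smooth geodesics are minimizers for short times. They also give an example on a two-dimensional torus in which a singular minimizer is a limit of smooth flows. The relaxation is not tight for $d=1$, and Di Marino, Natale, Tahraoui and Vialard \cite{DNTV} constructed a different one on the interval. Tightness for $d\geq2$ was left open in \cite{GNV}; see also the introduction of \cite{DNTV}. We know of no later answer for any manifold.

\subsection{The group $\Diff_0(M)$}

Throughout, $M$ is compact, connected and oriented, of dimension $d\geq2$, with smooth and possibly empty boundary. This includes the smooth bounded domains in $\R^d$ and the tori, but not the domains with corners that are also admitted in \cite{GNV}. We write $\Diff_0(M)$ for the group of smooth diffeomorphisms that are isotopic to the identity. They may move points along $\p M$, and all time-dependent velocity fields are tangent to $\p M$.

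\subsection{Overview of the paper}

In Section~\ref{sec:transform} we write \eqref{eq:metric}, following \cite{BBMM,GV}, as the pullback of a flat metric under a transform $R$. There we state the main result, Theorem~\ref{thm:main}: \emph{the relaxation is tight if and only if $d\geq3$ and $M$ is simply connected.}

The proof of tightness has two parts. In Section~\ref{sec:approx} we approximate a generalized flow by a smooth flow with almost the same action and almost the right endpoint. The linear structure provided by $R$ reduces this to a finite mixture of fluids, which we merge two at a time into thin layers. In Section~\ref{sec:near} we show that diffeomorphisms whose transforms are close in $L^2$ are also close in the geodesic distance, so that the endpoint can be corrected. Section~\ref{sec:distance} combines the two parts, and Section~\ref{sec:obstructions} contains the counterexamples.

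We do not use Shnirelman's theorem, but Lemma~\ref{lem:cubes} is a form of his discrete construction \cite{Sh85}. Lamination is a standard device in homogenization. The idea of making a diffeomorphism cheap by conjugating it with a compression is taken from Bauer and Maor \cite{BM}.

\section{Notation and background material}

\subsection{Notation}

We denote by $dx$ the Riemannian volume, by $|E|$ the volume of a set, and by $J\ph$ the Jacobian of a map. An isotopy is a smooth path in $\Diff_0(M)$ starting at $\Id$. Its velocity is $u=\p_t\ph\circ\ph^{-1}$ and its action is $\int_0^1G(u,u)\,dt$. It is \emph{stationary} on a set if it fixes this set pointwise at all times.

We write $\dist$ for the geodesic distance and $\|\ph\|=\dist(\Id,\ph)$. Thus $\|\ph\|^2$ is the infimum of the action over isotopies ending at $\ph$. By right-invariance,
\[
\dist(\ph,\psi)=\|\psi\ph^{-1}\|\,,\qquad \|\ph^{-1}\|=\|\ph\|\,,\qquad \|\ph\psi\|\leq\|\ph\|+\|\psi\|\,.
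\]

Let $\nu$ be a smooth positive measure on $M$. A \emph{$\nu$-chart} is an interior chart in which $\nu$ is the Lebesgue measure, and a \emph{$\nu$-cube} is a closed coordinate cube in such a chart. Every interior point has a $\nu$-chart, obtained by integrating the density of $\nu$ along one coordinate. Hence finitely many disjoint $\nu$-cubes cover $M$ up to a set of arbitrarily small measure.

\subsection{Variational formulas}

Along a path we have $\p_tJ\ph=(\dv u\circ\ph)J\ph$, and so
\begin{equation}\label{eq:lagr}
G(u,u)=\int_M|\p_t\ph|^2J\ph+\frac{(\p_tJ\ph)^2}{4J\ph}\,dx\,.
\end{equation}
If $\Psi$ is a diffeomorphism with Jacobian $J$ and $X$ is a vector field, then
\begin{equation}\label{eq:conj}
G(\Psi_*X,\Psi_*X)=\int_M|d\Psi(X)|^2J+\frac{(J\dv X+XJ)^2}{4J}\,dx\,.
\end{equation}

\subsection{Rearranging cubes}

Divide $[0,1]^d$ into $n^d$ congruent cubes. We regard a permutation of these cubes as a map that is a translation on each of them.

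\begin{lem}\label{lem:cubes}
There is a constant $C_d$ with the following property. For every $n$, every permutation $\pi$ and every $\delta>0$ there is a smooth divergence-free field, compactly supported in $(0,1)\times(0,1)^d$ and bounded by $C_d$, whose time-one map equals $\pi$ on an open set of measure at least $1-\delta$.
\end{lem}

\begin{proof}
A \emph{round} is a product of disjoint transpositions of cubes with a common face. By \cite{ACG}, every permutation of a path with $n$ vertices is a product of $n$ rounds. Moreover, the number of rounds needed on a Cartesian product of graphs $\Gamma\times\Gamma'$ is at most twice the number for $\Gamma$ plus the number for $\Gamma'$. So $\pi$ is a product of at most $(2d-1)n$ rounds.

A transposition is a half-turn of the union of the two cubes, followed by a half-turn of each cube in the same coordinate plane. After scaling by $n$, it suffices to realize the half-turn $(x_1,x_2,x'')\mapsto(-x_1,-x_2,x'')$ of a box $[-\alpha,\alpha]\times[-\frac12,\frac12]\times B$, $\alpha\in\{\frac12,1\}$. This has to be done in bounded time, with bounded speed, and on an open set of almost full measure.

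Put $N=((x_1/\alpha)^q+(2x_2)^q)^{1/q}$ with $q$ even and large, and $X=\chi\nabla^\perp(N^2)$, where $\nabla^\perp=(-\p_2,\p_1,0)$. Here $\chi\in[0,1]$ is a function of $(N,x'')$, compactly supported in $(0,1)\times\on{int}B$ and equal to $1$ on most of this set. The field $X$ is divergence-free and bounded independently of $q$ and $\chi$. Where $\chi=1$, all orbits have the same period, namely the area of $\{N\leq1\}$. By central symmetry the flow for half a period is the half-turn. All maps involved preserve measure, so the exceptional sets add up to less than $\delta$ if each is small enough.
\end{proof}

If a given finite family of disjoint $\nu$-cubes is first subdivided, the lemma can be applied in all the small cubes at once. The speed of the resulting flow on $M$ tends to zero with their size.

\section{The $R$-transform for diffeomorphisms}\label{sec:transform}

By Nash's theorem \cite{Nash}, $M$ embeds isometrically into an arbitrarily small ball of some $\R^n$. Composing with $y\mapsto n^{-1/2}(\cos\sqrt n\,y_i,\sin\sqrt n\,y_i)_{i\leq n}$, we obtain an isometric embedding $\iota$ of $M$ into the unit sphere of $\R^{N}$, $N=2n$. The set
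\[
\cC=\{r\iota(x):r\geq0,\ x\in M\}\subset\R^N
\]
is the cone over $M$, with metric $dr^2+r^2g$. Define
\[
R:\Diff_0(M)\to L^2(M,\R^N)\,,\qquad R(\ph)=\sqrt{J\ph}\;\iota\circ\ph\,.
\]

\begin{lem}[cf.\ \cite{BBMM,GV}]\label{lem:pullback}
The pullback of the flat $L^2$-metric under $R$ is $G$. Furthermore,
\[
\|R(\ph\psi^{-1})-R(\Id)\|_{L^2}=\|R(\ph)-R(\psi)\|_{L^2}\leq\dist(\ph,\psi)\,.
\]
\end{lem}

\begin{proof}
We have $\p_tR(\ph)=\sqrt{J\ph}\,\big(\frac12(\dv u)\iota+d\iota(u)\big)\circ\ph$. The two terms are orthogonal, because $|\iota|=1$. This gives the first claim and the inequality. The equality follows from $R(\ph\circ\psi)=\sqrt{J\psi}\,R(\ph)\circ\psi$.
\end{proof}

\subsection{Generalized flows}

Let $\Omega$ be the set of paths $z\in H^1([0,1],\R^N)$ with values in $\cC$. We write $z=r\iota(x)$ and $\cA(z)=\int_0^1|\dot z|^2dt$. A diffeomorphism $h$ acts on the cone by
\[
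\hat h(r\iota(x))=r\sqrt{Jh(x)}\,\iota(h(x))\,.
\]
A \emph{generalized flow} from $\Id$ to $h$ is a finite Borel measure $\mu$ on $\Omega$ with finite action $\cA(\mu)=\int\cA(z)\,d\mu$ such that
\begin{align}
\int r(t)^2f(x(t))\,d\mu&=\int_Mf\,dx&&\text{for all }t\in[0,1],\ f\in C(M)\,,\label{eq:marg}\\
z(1)&=\hat h(z(0))&&\text{for $\mu$-almost every }z\,.\label{eq:end}
\end{align}
The \emph{relaxed distance} is $\cD(h)=\inf_\mu\cA(\mu)^{1/2}$. An isotopy ending at $h$ defines a generalized flow with the same action, namely the image of $dx$ under $x\mapsto R(\ph_\cdot)(x)$. Therefore $\cD(h)\leq\dist(\Id,h)$.

\begin{remark}
This is the relaxation of \cite{GNV}. There the endpoints are prescribed by testing against continuous $2$-homogeneous functions of $(z(0),z(1))$. The test function $|z(1)-\hat h(z(0))|^2$ gives \eqref{eq:end}, and conversely \eqref{eq:marg} and \eqref{eq:end} determine all these integrals. The total mass of $\mu$ can be normalized by dilating the paths. Paths may pass through the apex, and they may begin and end there.
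\end{remark}

\begin{thm}\label{thm:main}
Let $M$ be a compact, connected, oriented Riemannian manifold of dimension $d\geq2$, with smooth or empty boundary.
\begin{enumerate}
\item If $d\geq3$ and $M$ is simply connected, then $\dist(\Id,h)=\cD(h)$ for every $h\in\Diff_0(M)$.
\item Otherwise there are $h_n\in\Diff_0(M)$ with $\cD(h_n)\to0$ and $\inf_n\dist(\Id,h_n)>0$.
\end{enumerate}
\end{thm}

\section{Approximation of generalized flows}\label{sec:approx}

In this section $d\geq3$ and $h$ is fixed. The topology of $M$ plays no role.

\subsection{Phases}

A \emph{phase} $P=(\sigma,u)$ consists of a smooth positive function $\sigma$ and a smooth velocity field $u$ on $[0,1]\times M$. It describes a fluid that occupies the volume fraction $\sigma$. With $\ph_t$ the flow of $u$, its \emph{growth rate} and its transform are
\[
a=\frac{\p_t\sigma+\dv(\sigma u)}{\sigma}\,,\qquad R^P_t=\sqrt{(\sigma_t\circ\ph_t)J\ph_t}\;\iota\circ\ph_t\,.
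\]
We define its action and its endpoint error by
\begin{align*}
\cA(P)&=\int_0^1\|\p_tR^P_t\|_{L^2}^2\,dt=\int_0^1\!\!\int_M\sigma\big(|u|^2+\tfrac14a^2\big)\,dx\,dt\,,\\
\cE(P)&=\|R^P_1-\hat h\circ R_0^P\|^2_{L^2}\,.
\end{align*}
A phase with $\sigma=1$ is an isotopy, and then $\cE(P)=\|R(\ph_1)-R(h)\|_{L^2}^2$. Positive linear combinations of phases are formed in the variables $(\sigma,\sigma u)$. In these variables the action is convex and $1$-homogeneous.

\begin{lem}\label{lem:finite}
Let $\mu$ be a generalized flow from $\Id$ to $h$ and let $\ep>0$. There are phases $P_0,\dots,P_n$ with
\[
\sum\sigma_i=1\,,\qquad\sum\cA(P_i)\leq\cA(\mu)+\ep\,,\qquad\sum\cE(P_i)\leq\ep\,.
\]
\end{lem}

\begin{proof}
\emph{Step 1: avoiding the apex.} We claim that the set $\Omega^\circ$ of smooth paths in $\cC\setminus\{0\}$ is dense in $\Omega$ for the $H^1$-norm. The zero path is a limit of constant paths, so let $z\neq0$ and $0<\delta<\max r$. Only finitely many components $I$ of $\{r<\delta\}$ contain a time with $r\leq\delta/2$. On each of them $\int_I|\dot z|^2\geq\delta^2/(4|I|)$.

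If $I$ contains $0$ or $1$, replace $z|_I$ by its value at the other end of $I$. Otherwise replace it by a constant speed path in $\delta\iota(M)$ with the same endpoints and length at most $\delta(\on{diam}M+1)$. The derivative changes in $L^2$ by at most $C(\int_{r<\delta}|\dot z|^2)^{1/2}$. This tends to zero with $\delta$, since $\dot z=0$ almost everywhere on $\{z=0\}$. The new path avoids the apex and can be smoothed.

\emph{Step 2: thickening a path.} Let $\eta>0$ be small; the constants $C$ below do not depend on it. Push $M$ slightly into its interior. Then apply the time-one flow of $\sum\omega_iX_i$, where the fields $X_i$ are compactly supported in the interior and span the tangent spaces near the image. For $\omega$ in a small ball this gives embeddings $\Phi_\omega:M\to\on{int}M$ with
\[
d_M(\Phi_\omega(x),x)\leq\eta\,,\qquad|d\Phi_\omega|^2\leq1+\eta\,,\qquad J\Phi_\omega\geq(1+\eta)^{-1}\,,
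\]
such that $\omega\mapsto\Phi_\omega(x)$ is a submersion for each $x$. Choose $\omega$ at random with a smooth compactly supported density. Let $K(x,y)\,dy$ be the law of $\Phi_\omega(x)$. For $v\in T_xM$ let $m(x,v;y)\,dy$ be the image of this probability, weighted by the vector $d\Phi_\omega(v)$. Both $K$ and $m$ are smooth and vanish for $y$ near $\p M$. With $k=K+\eta$ we have
\begin{gather*}
d_xk(v)+\dv_ym=0\,,\qquad\int\frac{|m|^2}{k}\,dy\leq(1+\eta)|v|^2\,,\\
\kappa(y):=\int k(x,y)\,dx\leq1+\eta+\eta|M|\,,
\end{gather*}
where the first inequality is Jensen's.

For $z\in\Omega^\circ$ let $P_z$ be the phase with $\sigma_z=r^2k(x,\cdot)$ and $u_z=m(x,\dot x;\cdot)/k(x,\cdot)$. Its growth rate is $2\dot r/r$, and its transform at the point $y$ is $r(t)\sqrt{k(x(0),y)}\,\iota(\ph_t(y))$. The flow $\ph_1$ carries the measure $k(x(0),\cdot)$ to $k(x(1),\cdot)$, and $\int k(x,y)d_M(x,y)^2dy\leq C\eta$. Therefore
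\begin{equation}\label{eq:blob}
\begin{aligned}
\cA(P_z)&\leq(1+C\eta)\cA(z)\,,\\
\cE(P_z)&\leq C\eta\big(r(0)^2+r(1)^2\big)+C|z(1)-\hat h(z(0))|^2\,.
\end{aligned}
\end{equation}

\emph{Step 3: finitely many paths.} The map $r\iota(x)\mapsto r^2k(x,\cdot)$ extends to a $2$-homogeneous $C^1$-map from $\R^N$ to $C^1(M)$. Hence $z\mapsto\sigma_z$ extends continuously to $\Omega$, with values in $Y=H^1([0,1],C^1(M))$. The map
\[
\Lambda(z)=\big(\sigma_z,\ \cA(z),\ r(0)^2+r(1)^2,\ |z(1)-\hat h(z(0))|^2\big)\in Y\times\R^3
\]
is continuous, $2$-homogeneous and bounded by a multiple of $\|z\|_{H^1}^2$. So it is Bochner integrable. By \eqref{eq:marg} and \eqref{eq:end} its integral is $(\kappa,\cA(\mu),2|M|,0)$.

By homogeneity, the finite sums of elements of $\Lambda(\Omega^\circ)$ form a convex cone. By Step~1 its closure contains $\Lambda(\Omega)$, and hence the integral. Given $\eta'>0$, we can thus choose $z_1,\dots,z_n\in\Omega^\circ$ such that $\sum\Lambda(z_i)$ is within $\eta'$ of the integral. Put $P_i=P_{z_i}$.

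Let $c=1+2\eta+\eta|M|$ and add the phase $P_0=(c-\kappa,0)$. It has zero action and mass $2\eta|M|$, so $\cE(P_0)\leq C\eta$. The total density $S=\sum\sigma_i$ satisfies $\|S-c\|_Y\leq\eta'$. Finally, replace each $\sigma_i$ by $\sigma_i/S$ and keep the velocities. This multiplies the transforms by $c^{-1/2}(1+O(\eta'))$ and changes the growth rates by $-(\p_tS+dS(u_i))/S$. We have
\[
\sum_i\iint\frac{\sigma_i}{S}\Big(\frac{\p_tS+dS(u_i)}{S}\Big)^2dx\,dt\leq C\eta'^2\Big(1+\sum_i\cA(P_i)\Big)\,.
\]
The lemma follows from \eqref{eq:blob} on choosing first $\eta$ and then $\eta'$ small.
\end{proof}

\subsection{Merging two phases}

The next lemma replaces two interpenetrating fluids by a single one that occupies the same volume. Any other phases are unaffected.

\begin{lem}\label{lem:merge}
For phases $P_1,P_2$ and $\ep>0$ there is a phase $P$ with density $\sigma_1+\sigma_2$ such that
\[
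\cA(P)\leq\cA(P_1)+\cA(P_2)+\ep\,,\qquad\cE(P)\leq\cE(P_1)+\cE(P_2)+\ep\,.
\]
\end{lem}

\begin{proof}
\emph{Step 1: the moving frame.} Let $\bar P=P_1+P_2=(\sigma,\bar u)$, with growth rate $\bar a$. We pull back all objects by the flow of $\bar u$. The measure $\sigma_t\,dx$ becomes a measure $\nu_t$, the metric becomes a metric $g_t$, and particles move with their velocity relative to $\bar u$. In this frame put
\[
p=\sigma_1/\sigma\,,\qquad j=p\,(u_1-\bar u)\,,\qquad s=\p_tp+\dv_{\nu_t}j\,.
\]
The two phases have relative velocities $j/p$ and $-j/(1-p)$, and growth rates $\bar a+s/p$ and $\bar a-s/(1-p)$. Expanding the squares gives
\begin{equation}\label{eq:excess}
\cA(P_1)+\cA(P_2)=\cA(\bar P)+\|(j,s)\|_p^2\,,\qquad
\|(j,s)\|_p^2=\iint\frac{|j|_{g_t}^2+\frac14s^2}{p(1-p)}\,d\nu_t\,dt\,.
\end{equation}
Conversely, a pair $(j,s)$ and the initial value $p(0)$ determine $p$. As long as $0<p<1$, they determine a decomposition of $\bar P$ into two phases.

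If a phase has relative flow $\Phi_t$ on $[t_0,t_1]$, with $\Phi_{t_0}=\Id$, we call
\[
e(x)=\Big(\Phi_{t_1}(x),\ \int_{t_0}^{t_1}a(t,\Phi_t(x))\,dt\Big)\in M\times\R
\]
its \emph{end map}. The second component is the logarithm of the factor by which the volume of the particle grows. On the interval $[0,1]$, the error $\cE$ of a phase is the integral of $F(x,e(x))$ against its initial density, for a fixed continuous function $F$.

\emph{Step 2: reduction to simple pairs.} We call $(j,s)$ \emph{simple} if there are disjoint closed time intervals $I_1,\dots,I_L$ and, for each $I_l$, finitely many disjoint charts $V$ with two properties. First, $(j,s)$ is compactly supported in the union of the sets $\on{int}I_l\times V$. Second, on each of these sets there is a coordinate $\xi$ of the chart with $d\xi(j)=0$ and $\p_\xi$ tangent to $\p M$.

Simple pairs are dense in $L^2$. Indeed, it suffices to cut off pairs that are constant in coordinates on small interior boxes, and a constant vector is annihilated by some linear coordinate. So let $(j_0,s_0)$ be simple and $\eta$-close to $(j,s)$ in $\|\cdot\|_p$.

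Localize the remainder by a fixed partition of unity, and in each chart separate the $\p_1$-component of the vector field from the others. Since $d\geq3$, we may assume that $\p_1$ and $\p_2$ are tangent to $\p M$. We obtain
\[
(j,s)=\sum_{k=0}^m(j_k,s_k)\,,\qquad\|(j_k,s_k)\|_p\leq C\eta\quad(k\geq1)\,,
\]
with $m$ and $C$ independent of $\eta$. Each term with $k\geq1$ is supported in one chart, and $j_k$ is annihilated by one of the first two coordinates.

Given $\delta>0$, choose smooth $1$-periodic functions $b_0,\dots,b_m$ of mean one with $\int_0^1b_0^2\leq1+\delta$. We take their supports in $(0,1)$ to be disjoint closed intervals. The pairs
\[
(j^n,s^n)=\sum_kb_k(nt)(j_k,s_k)
\]
are simple. They are bounded with all space derivatives and converge to $(j,s)$ weakly in time. Hence $p^n\to p$ uniformly with all space derivatives. By Gronwall's inequality the end maps of the two new phases converge uniformly to those of $P_1$ and $P_2$. So the errors converge as well. Finally,
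\[
\lim_n\|(j^n,s^n)\|^2_{p^n}=\sum_k\|(j_k,s_k)\|_p^2\int_0^1b_k^2\leq(1+\delta)\big(\|(j,s)\|_p+\eta\big)^2+C_\delta\eta^2\,.
\]
Choose $\delta$, then $\eta$, then $n$. By \eqref{eq:excess} we may assume from now on that $(j,s)$ is simple. We may also assume that $I_1$ starts at $0$ and that $I_L$ ends at $1$.

We say that phases $Q_n$ with density $\sigma$ \emph{imitate} $(P_1,P_2)$ on $[t_0,t_1]$ if the following conditions hold.
\begin{enumerate}
\item[(a)] Their growth rates are uniformly bounded, and each relative velocity vanishes near $t_0$ and $t_1$.
\item[(b)] On this interval, $\limsup\cA(Q_n)\leq\cA(P_1)+\cA(P_2)$.
\item[(c)] There are measurable sets $A_n$ with $1_{A_n}\to p(t_0)$ weakly$^*$ in $L^\infty$ such that the following function tends to zero in measure: the distance of the end map of $Q_n$ from that of $P_1$ on $A_n$, and from that of $P_2$ on $M\setminus A_n$.
\end{enumerate}
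On $[0,1]$, conditions (a) and (c) imply $\cE(Q_n)\to\cE(P_1)+\cE(P_2)$. It therefore suffices to imitate the pair on $[0,1]$.

\emph{Step 3: layers.} We first imitate the pair on one interval $I_l=[t_0,t_1]$. The charts are disjoint, so we describe the construction in one of them. Let $K$ be a compact subset of the chart outside which $j$ and $s$ vanish. Outside $K$ the function $p$ does not depend on $t$.

Let $\beta:\R/\mathbb Z\to[0,1]$ be smooth with mean $\frac12$, and consider the phases
\[
P^\ell=2\beta(\ell)P_1+2(1-\beta(\ell))P_2\,,\qquad\ell\in\R/\mathbb Z\,.
\]
The density of $P^\ell$ relative to $\nu_t$ is $f_\ell=2\beta(\ell)p+2(1-\beta(\ell))(1-p)$, and $\int f_\ell\,d\ell=1$. Its relative velocity is a multiple of $j$. So its relative flow $\Phi^\ell_t$ preserves $\xi$ and is the identity outside $K$. Its growth rate is bounded independently of $\beta$ and $\ell$. By convexity,
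\begin{equation}\label{eq:convex}
\int_0^1\cA(P^\ell)\,d\ell\leq\cA(P_1)+\cA(P_2)\,.
\end{equation}

Let $W(t,y,\ell)=\int_0^\ell(f_{\ell'}(t,y)-1)\,d\ell'$, which is periodic in $\ell$. Let $\chi\in[0,1]$ be a cut-off function in the chart that equals $1$ near $K$. For small $\tau>0$ define
\[
\tilde\Phi_t(y)=\Phi_t^{\xi(y)/\tau}(y)\,,\qquad
\Theta_t(y)=y+\tau\chi(y)\,W\big(t,y,\xi(y)/\tau\big)\,\p_\xi\,.
\]
The first map moves each leaf $\{\xi=\text{const}\}$ with the flow of its own phase. The second adjusts the thickness of the leaves. Both extend by the identity to diffeomorphisms of $M$. For $\Theta_t$ this holds because it moves points along the $\xi$-lines, with derivative $1+\chi(f_\ell-1)+O(\tau)>0$, where $\ell=\xi(y)/\tau$.

Let $Q$ be the phase with density $\sigma$ and relative flow $\Theta_t\circ\tilde\Phi_t\circ\Theta_{t_0}^{-1}$. This flow is the identity outside $\Theta_{t_0}(K)$, and it does not depend on $t$ near $t_0$ or near $t_1$.

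Label the particle starting at $\Theta_{t_0}(y)$ by $y\in K$, and put $\ell=\xi(y)/\tau$. Its position at time $t$ is $\Phi_t^\ell(y)+O(\tau)$. Since $\tilde\Phi_t$ preserves $\xi$, its coordinate Jacobian at $y$ is that of $\Phi^\ell_t$. The coordinate Jacobian of $\Theta_t$ on $K$ is $f_\ell+\tau\p_\xi W$, where $\p_\xi$ is taken at fixed $\ell$. Hence, at the point $y$,
\[
(\Theta_t\circ\tilde\Phi_t)^*\nu_t=(1+O(\tau))\,(\Phi_t^\ell)^*(f_\ell\nu_t)\,.
\]
Both error terms are $O(\tau)$ in $C^1([t_0,t_1])$, uniformly in $y$ and $\ell$. Thus the path of this particle in the cone is $O(\tau)$-close in $C^1$ to the path of the particle $y$ of $P^\ell$. Outside $K$ all phases move with $\bar P$. Averaging over the fast variable $\ell$, we find that $\cA(Q)$ converges to the left hand side of \eqref{eq:convex} as $\tau\to0$.

Where $\beta(\ell)=1$ the end map of $Q$ is $O(\tau)$-close to that of $P_1$, and where $\beta(\ell)=0$ it is $O(\tau)$-close to that of $P_2$. The indicator function of $\Theta_{t_0}(\{y\in K:\beta(\xi(y)/\tau)=1\})$ converges weakly$^*$ to $2|\{\beta=1\}|\,p(t_0)1_K$. Outside $K$ the end maps of $P_1$ and $P_2$ agree, so there we may choose any sets whose indicator functions converge weakly$^*$ to $p(t_0)$. Now let $|\{0<\beta<1\}|\to0$, with $\tau\to0$ fast enough. This gives (a)--(c) on $I_l$.

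\emph{Step 4: sorting.} Suppose that the pair is imitated on $[0,T]$ and on the next interval $[T',T'']$, with sets $A_n$ and $A_n'$. In the gap $[T,T']$ we have $j=s=0$, so $p(T)=p(T')$. Let $B_n$ be the position at time $T$ of the particles in $A_n$. By (a), (c) and a change of variables, $1_{B_n}\to p(T)$ weakly$^*$.

Fix finitely many small $\nu_T$-cubes with disjoint interiors that cover most of $M$. In each of them the measures of $B_n$ and $A_n'$ differ by $o(1)$. Approximate both sets by unions of cubes from a fine grid and apply Lemma~\ref{lem:cubes}. A diagonal argument gives $\nu_T$-preserving flows on $[T,T']$, with velocities $w_n\to0$ uniformly and end points $k_n$, such that
\[
\nu_T\big(k_n(B_n)\,\triangle\,A_n'\big)\to0\,.
\]
Use $w_n$ as the relative velocity in the gap. The growth rate there is $\bar a+w_n\log(d\nu_t/d\nu_T)$, which converges uniformly to $\bar a$. So the action in the gap converges to that of $\bar P$.

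The concatenated phases satisfy (a) and (b) on $[0,T'']$. Their Jacobians are uniformly bounded above and below, so exceptional sets of small measure pull back to sets of small measure. Most particles of $A_n$ follow $P_1$ until time $T$, are moved by $o(1)$ into $A_n'$, and then follow $P_1$ again. Likewise most of the other particles follow $P_2$. Since the end maps of $P_1$ and $P_2$ are continuous, (c) holds. Induction over the intervals completes the proof.
\end{proof}

\begin{thm}\label{thm:approx}
Let $d\geq3$, let $\mu$ be a generalized flow from $\Id$ to $h$, and let $\ep>0$. There is an isotopy $\ph_t$ with action at most $\cA(\mu)+\ep$ and $\|R(\ph_1)-R(h)\|^2_{L^2}\leq\ep$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:finite} with $\ep/2$, and then Lemma~\ref{lem:merge} $n$ times with $\ep/(2n)$. The result is a single phase of density $1$.
\end{proof}

\section{The geodesic distance near the identity}\label{sec:near}

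We now show that $\|f\|$ is small when $R(f)$ is close to $R(\Id)$. The difficulty is that the estimate must not depend on any derivative of $f$. We first make $f$ equal to the identity on most of $M$, then do the same for an isotopy ending at $f$, and finally compress the remaining set. The constants $C$ depend only on $M$.

\begin{lem}\label{lem:straight}
For each small $\ep>0$ there is $\delta>0$ with the following property. If $f\in\Diff_0(M)$ and $\|R(f)-R(\Id)\|_{L^2}\leq\delta$, there are $k_1,k_2\in\Diff_0(M)$ with $\|k_i\|\leq C\sqrt\ep$ such that $k_2fk_1=\Id$ on an open set of measure at least $|M|-C\ep$.
\end{lem}

\begin{proof}
\emph{Step 1: prescribing a derivative.} Let $q$ be a $dx$-cube and let $A$ be a matrix with $\det A>0$ and $|\log\det A|<\ep$. We construct a diffeomorphism supported in $\on{int}q$ that is locally affine, with linear part $A$, on an open set of measure at least $(1-C\ep)|q|$.

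Write $A$ as a product of elementary shears $I+\gamma\,e_i\otimes e_j$, $i\neq j$, and a last factor $\on{diag}(e^\alpha,1,\dots,1)$ with $|\alpha|<\ep$. For each factor we use the time-one map of a field
\[
X=\tau\,\chi(x)\,S(x_j/\tau)\,e_i\,.
\]
Here $S$ is smooth and $1$-periodic, $\chi$ is a cut-off function equal to $1$ on almost all of $q$, and $\tau$ is chosen last and small.

For a shear, take $S'=\gamma$ outside an arbitrarily short part of the period. Then $X$ and $\dv X$ are $O(\tau)$. The time-one map has the required derivative outside a set of arbitrarily small measure, and its Jacobian is $1+O(\tau)$.

For the diagonal factor, take $i=j=1$, $S(v)=\alpha v$ for $|v|\leq\frac12-\ep$, and $|S'|\leq C$. Then $G(X,X)\leq C\ep|q|$ and the Jacobian is bounded above and below. Orbits that start in $|v|\leq\frac12-2\ep$, away from $\{\chi\neq1\}$, stay in the linear region, so the derivative is correct there. The composition of these maps has the required property.

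\emph{Step 2: translations.} Cover all but $\ep$ of $M$ by finitely many $dx$-cubes $Q_i$ with disjoint interiors. Choose them so small that Lemma~\ref{lem:cubes} works in all of them with speed at most $\ep$. Let $E$ be the open set of points $x$ such that $x$ and $f(x)$ lie in the interior of the same $Q_i$ and $|\log Jf(x)|<\ep$. As $\delta\to0$, we have $f\to\Id$ and $Jf\to1$ in measure. So $|E|\geq|M|-2\ep$ for small $\delta$.

Cover all but $\ep$ of $E$ by cubes $q\subset E$ from a fine grid. Let $L_q$ be the first order Taylor polynomial of $f$ at the centre of $q$, and let $q'$ be the concentric cube of relative size $1-\ep$. Cutting off $f^{-1}L_q-\Id$ in each $q$ gives a diffeomorphism $k_0$ with $fk_0=L_q$ on each $q'$. As the grid is refined, $k_0\to\Id$ in $C^1$, and hence $\|k_0\|\to0$.

Apply Step~1 in all the cubes $q'$ at the same time, with $A=(dL_q)^{-1}$. We obtain $k_1$ with $\|k_1\|\leq C\sqrt\ep$ such that $fk_1$ is locally a translation on an open set of measure at least $|M|-C\ep$. These translations keep each point in its cube $Q_i$.

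\emph{Step 3: a permutation.} Cover most of this open set by finitely many disjoint closed cubes. After a $C^1$-small change of $k_1$, the translation vector on each of them is rational in units of the side of $Q_i$. For a suitable fine grid, $fk_1$ then translates grid cubes of $Q_i$ onto grid cubes of $Q_i$, with exceptions of total measure at most $C\ep$. This partial injection extends to a permutation of the grid in each $Q_i$. Lemma~\ref{lem:cubes}, applied to the inverse permutations, provides $k_2$.
\end{proof}

The next lemma is the only place where simple connectedness is used.

\begin{lem}\label{lem:frames}
Let $d\geq3$ and let $M$ be simply connected. Suppose that $f\in\Diff_0(M)$ is the identity on an open set $O$, and let $\eta>0$. Then there are $k$ with $\|k\|\leq\eta$ and an isotopy ending at $kf$ that is stationary on an open set of measure at least $|O|-\eta$.
\end{lem}

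\begin{proof}
Cover all but $\eta$ of $O$ by disjoint closed balls $B_1,\dots,B_m\subset O$. We take them round and arbitrarily small in a fixed finite family of $dx$-charts. Restriction to $B=\bigcup B_i$ is a fibration of $\Diff_0(M)$ over a component of the space of embeddings $B\to\on{int}M$ \cite{Cerf,Palais}. This space is weakly homotopy equivalent to the space of configurations of $m$ distinct framed points. An isotopy ending at $f$ restricts to a loop in it.

The space of configurations of $m$ distinct points is obtained from $(\on{int}M)^m$ by removing submanifolds of codimension $d\geq3$. So it is simply connected. The fundamental group of the framed configuration space is therefore generated by the full rotations of the individual frames, each of order at most two.

A full rotation of $B_i$ extends, by a radial cut-off, to a volume preserving isotopy supported in a slightly larger ball. Its speed is at most a constant times the radius, and it ends at a map that is the identity on $B$. Performing such rotations on a suitable set of balls gives $k$, with $\|k\|\leq\eta$, and an isotopy ending at $kf$ whose loop is contractible. By homotopy lifting, $kf$ is joined to $\Id$ by a path in the fibre, that is, by diffeomorphisms fixing $B$ pointwise. This path may be taken smooth.
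\end{proof}

\subsection{Isotopies with small support}

Fix a smooth triangulation of $M$. Each $d$-simplex comes with a chart in which it is the standard simplex, and this chart extends smoothly beyond it. Intersecting the simplices with a cubical grid in these charts divides $M$ into \emph{cells}, each of which is a convex polytope in its chart. Let $Z\supset\p M$ be the union of the boundaries of the cells.

\begin{lem}\label{lem:collapse}
For every $\eta>0$ there is an open neighbourhood $U$ of $Z$ such that $\|F_1\|\leq2\eta$ for every isotopy $F_t$ that is stationary outside a compact subset of $U$.
\end{lem}

\begin{proof}
Consider a compact piece $Z'$ of the hyperplane $\{x_1=0\}$ in an interior chart. Let $\chi(x')\in[0,1]$ be a cut-off function equal to $1$ near $Z'$. Let $\beta$ be compactly supported, with $\beta'\leq1$ and $\beta(v)=v$ near $0$. For small $\tau$ and $s\in[0,1]$ put
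\[
\psi_s(x)=x-(1-s)\,\tau\,\chi(x')\,\beta(x_1/\tau)\,e_1\,.
\]
The coordinate Jacobian $1-(1-s)\chi\beta'$ is at least $s$. So $\psi_s$ is a diffeomorphism for $s>0$, and $\psi_1=\Id$. By \eqref{eq:lagr} the path has speed $O(\sqrt{\tau/s})$, whence $\|\psi_s\|=O(\sqrt\tau)$ uniformly in $s>0$. Points move by $O(\tau)$, and $J\psi_0=0$ near $Z'$. The same formula in a collar, with $\chi=1$, works for $Z'=\p M$.

First choose such a family $\psi^0_s$ for $Z_0=\p M$, where we enlarge $Z_0$ to a compact neighbourhood inside the open set on which $J\psi^0_0$ vanishes. The rest of $Z$ is covered by finitely many interior pieces $Z_1,\dots,Z_n$ as above. Choose families $\psi^i_s$ for them in turn, with rapidly decreasing parameters $\tau_i$. We can arrange that $\psi_0^{i+1}\circ\dots\circ\psi^n_0$ maps a neighbourhood of $Z_i$ into the set where $J\psi_0^i=0$. Then $\Psi_s=\psi_s^0\circ\dots\circ\psi_s^n$ is smooth in $(s,x)\in[0,1]\times M$, and $J\Psi_0=0$ on an open neighbourhood $U$ of $Z$. For small $\tau_i$ we also have $\|\Psi_s\|\leq\eta$ for all $s>0$.

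Let $X$ be the velocity of $F$ at some time. It is supported in a fixed compact set $K\subset U$, and $J=J\Psi_s$ tends to zero in $C^2(K)$ as $s\to0$. A non-negative function $g$ on $\R$ satisfies $g'^2\leq2g\sup|g''|$. Applying this to $J$ along the orbits of $X$ gives
\[
\frac{(XJ)^2}{J}\leq2\sup_K|X(XJ)|\to0\,.
\]
By \eqref{eq:conj}, $G(\Psi_{s*}X,\Psi_{s*}X)\to0$ uniformly in time. Hence $\|\Psi_sF_1\Psi_s^{-1}\|\to0$, and the claim follows from $\|F_1\|\leq2\|\Psi_s\|+\|\Psi_sF_1\Psi_s^{-1}\|$.
\end{proof}

\begin{lem}\label{lem:small}
If an isotopy $F_t$ is stationary on a non-empty open set $O$, then $\|F_1\|\leq C|M\setminus O|^{1/2}$.
\end{lem}

\begin{proof}
Let $\eta>0$. Call a cell \emph{good} if it is contained in $O$, and \emph{bad} otherwise. Take the grid so fine that the bad cells have total volume $V\leq|M\setminus O|+\eta$, and let $U$ be given by Lemma~\ref{lem:collapse}. In the interior of each cell choose a smooth convex body $D_i$ with an interior point $c_i$. We write $bD_i$ for its dilation about $c_i$. For suitable $D_i$ and $b<1$, the complement of the interiors of the sets $bD_i$ lies in $U$. We will conjugate $F$ to an isotopy that is stationary on every $bD_i$. For the good cells this already holds.

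\emph{Moving points.} Remove the sets $bD_i$ of the good cells from $\on{int}M$. What remains is connected and meets $O$. Within it, move distinct points of $O$ one at a time to the centres $c_i$ of the bad cells, along arcs that avoid the other marked points. In tubular coordinates along an arc this is done by a field $\beta(x_1)\chi(x'/\tau)\p_1$. The field and its divergence are bounded, and its support has volume $O(\tau^{d-1})$. We thus find $k$ with $\|k\|\leq\eta$ such that $kF_tk^{-1}$ is stationary on $bD_i$ in the good cells and on $aD_i$ in the bad cells, for some $0<a<b$.

\emph{Expanding.} In a bad cell put the origin at $c_i$. Let $N$ be the gauge function of $D_i$ and $v=N^d$. Choose a diffeomorphism $\theta$ of $[0,1]$, linear near $0$ and equal to the identity near $1$, with $\theta(a^d)=b^d$. Set
\[
\theta_s=(1-s)\Id+s\theta\,,\qquad E_s(x)=\big(\theta_s(v)/v\big)^{1/d}x\,.
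\]
This isotopy is supported in $D_i$, and $E_1(aD_i)=bD_i$. Its coordinate Jacobian is $\theta_s'(v)$. Distinguishing the cases $\theta'\geq1$ and $\theta'\leq1$, we get
\[
I(s):=\int_0^1\frac{(\theta'-1)^2}{\theta_s'}\,dv\leq\frac1s+\frac1{1-s}\,.
\]
Its velocity $u$ satisfies $\int(\dv u)^2=|D_i|I(s)$ in the Euclidean metric of the chart. At a point $y$ with $N(y)^d=w=\theta_s(v)$ we have $u=y\,(\theta(v)-v)/(d\,w)$. By Cauchy--Schwarz, $(\theta(v)-v)^2\leq wI(s)$. Hence
\[
\int|u|^2\leq C|D_i|\,I(s)\int_0^1w^{2/d-1}dw\leq C|D_i|\,I(s)\,.
\]
Passing to the metric of $M$ costs a factor that depends only on the triangulation. Performing these isotopies in all bad cells at once gives a diffeomorphism $E$ with
\[
\|E\|\leq C\sqrt V\int_0^1\big(s(1-s)\big)^{-1/2}ds=C\pi\sqrt V\,.
\]
The isotopy $(Ek)F_t(Ek)^{-1}$ is stationary on all the sets $bD_i$. By Lemma~\ref{lem:collapse}, $\|F_1\|\leq2\|E\|+4\eta$. Now let $\eta\to0$.
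\end{proof}

\begin{thm}\label{thm:modulus}
Let $d\geq3$ and let $M$ be simply connected. For every $\ep>0$ there is $\delta>0$ such that, for all $\ph,\psi\in\Diff_0(M)$,
\[
\|R(\ph)-R(\psi)\|_{L^2}\leq\delta\quad\Longrightarrow\quad\dist(\ph,\psi)\leq\ep\,.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:pullback} it suffices to estimate $\|f\|$ for $f=\ph\psi^{-1}$. Apply Lemma~\ref{lem:straight} with a small parameter $\ep'$, and then Lemma~\ref{lem:frames} to $k_2fk_1$ with $\eta=\ep'$. Lemma~\ref{lem:small} gives $\|kk_2fk_1\|\leq C\sqrt{\ep'}$. Hence $\|f\|\leq C\sqrt{\ep'}$.
\end{proof}

\section{The geodesic distance on simply connected manifolds}\label{sec:distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $\mu$ be a generalized flow from $\Id$ to $h$. Theorem~\ref{thm:approx} provides $\ph_n\in\Diff_0(M)$ with $\limsup\|\ph_n\|^2\leq\cA(\mu)$ and $R(\ph_n)\to R(h)$ in $L^2$. By Theorem~\ref{thm:modulus}, $\dist(\ph_n,h)\to0$. Hence $\|h\|^2\leq\cA(\mu)$, and so $\|h\|\leq\cD(h)$. The reverse inequality was noted in Section~\ref{sec:transform}.
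\end{proof}

The following bound holds on every $M$. The flow in its proof is modelled on the singular solutions of \cite{GNV}.

\begin{lem}\label{lem:apex}
If $h$ is the identity outside a measurable set $E$, then $\cD(h)\leq\pi|E|^{1/2}$.
\end{lem}

\begin{proof}
To each $x\notin E$ assign the constant path $\iota(x)$. To each $x\in E$ assign two paths. The first is $\sin(\pi t)\iota(x)$. The second is $\cos(\pi t)\iota(x)$ for $t\leq\frac12$ and $|\cos(\pi t)|\,\hat h(\iota(x))$ for $t\geq\frac12$. Integrate over $x$. Since $h(E)=E$, this is a generalized flow, and its action is $\pi^2|E|$.
\end{proof}

\begin{cor}
Let $d\geq3$ and let $M$ be simply connected.
\begin{enumerate}
\item The transform $R$ extends to a homeomorphism from the metric completion of $(\Diff_0(M),\dist)$ onto the closure of $R(\Diff_0(M))$ in $L^2(M,\R^N)$.
\item The diameter of $\Diff_0(M)$ is at most $\pi|M|^{1/2}$. Equality holds for odd-dimensional round spheres of radius at least one.
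\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{lem:pullback} and Theorem~\ref{thm:modulus} the two distances are uniformly equivalent, which gives (1). The upper bound in (2) follows from Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:apex}.

On such a sphere let $\ph_t$ be an isotopy ending at the antipodal map, and put $\theta_t(x)=\min(d_M(x,\ph_t(x)),\pi)$. The path $\sqrt{J\ph_t}\,(\cos\theta_t,\sin\theta_t)$ in $L^2(M,\R^2)$ is no longer than the isotopy. It lies on the sphere of radius $|M|^{1/2}$ and joins two antipodal points. So its length is at least $\pi|M|^{1/2}$.
\end{proof}

\section{Topological obstructions}\label{sec:obstructions}

The transform shows that most particles of a cheap isotopy stay close to their starting point. Indeed, by Lemma~\ref{lem:pullback},
\[
\int_M\sup_t|R(\ph_t)(x)-\iota(x)|^2\,dx\leq\int_0^1G(u,u)\,dt\,,
\]
and $|\iota(\ph_t(x))-\iota(x)|\leq2|R(\ph_t)(x)-\iota(x)|$. We use the following consequence.
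\begin{itemize}
\item[($*$)] Given non-empty open sets $W_1,\dots,W_m$ and $\rho>0$, there is $c>0$ such that every isotopy of action less than $c$ has, for each $i$, a trajectory that starts in $W_i$ and stays within distance $\rho$ of its starting point.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\beta_n$ be smooth functions with $\beta_n=1$ on $[0,\frac12]$ and $\beta_n=0$ on $[\frac12+\frac1n,1]$, where $n\geq4$. In both cases below $h_n$ is the identity outside a shell of volume $O(1/n)$. So $\cD(h_n)\to0$ by Lemma~\ref{lem:apex}.

\emph{The case $d=2$.} In polar coordinates on an embedded unit disc put
\[
h_n(r,\vartheta)=(r,\vartheta+2\pi\beta_n(r))\,.
\]
This map belongs to $\Diff_0(M)$. Choose four disjoint open discs, two in $\{r<\frac12\}$ and two in $\{\frac34<r<1\}$, and let $W_1,\dots,W_4$ be smaller concentric discs. If $\|h_n\|$ is small enough, ($*$) gives an isotopy ending at $h_n$ and points $x_i\in W_i$ whose closed trajectories stay in the larger discs. Composing with diffeomorphisms supported in these discs, we can make the isotopy fix the four points without changing its end point.

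Then $h_n$ is isotopic to the identity on the punctured surface $\on{int}M\setminus\{x_1,\dots,x_4\}$. But $h_n$ is the Dehn twist about a curve with at least two punctures on each side. A Dehn twist about a simple closed curve that is not homotopic to a point or a puncture is non-trivial in the mapping class group \cite[Section~3.1]{FM}. Hence $\|h_n\|$ is bounded below independently of $n$.

\emph{The case $d\geq3$, $\pi_1(M)\neq0$.} Choose a non-contractible embedded loop in the interior. Since $M$ is oriented, the loop has a tubular neighbourhood $S^1\times D^{d-1}$. Put
\[
h_n(\vartheta,y)=(\vartheta+2\pi\beta_n(|y|),y)\,.
\]
Under the obvious isotopy, the points of $W_1=\{|y|<\frac12\}$ go once around the loop, while those of $W_2=\{\frac34<|y|<1\}$ stay fixed. If $\|h_n\|$ is small enough, ($*$) gives a second isotopy ending at $h_n$ and points $x_i\in W_i$ whose closed trajectories under it are contractible.

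The first isotopy followed by the reverse of the second is a loop in $\Diff_0(M)$. Its trajectory through $x_1$ is not contractible and its trajectory through $x_2$ is. Since $M$ is connected, any two trajectories of such a loop are freely homotopic. This contradiction again bounds $\|h_n\|$ from below.
\end{proof}

\section{Conclusions}

The $R$-transform represents the $H(\dv)$-metric in a flat space, where mixtures of flows can be formed by addition. We have shown that, in dimension at least three, every such mixture can be imitated by a single smooth flow at almost no extra cost. On simply connected manifolds the endpoint can then be corrected. The linear program of Gallou\"et, Natale and Vialard thus computes the geodesic distance exactly, for instance on every smooth bounded convex domain in $\R^d$ with $d\geq3$.

On surfaces, and on manifolds with non-trivial fundamental group, the relaxation forgets the braiding or the homotopy classes of the trajectories. Compressibility does not remove these obstructions. We have not found a formula for the distance in these cases. It would be interesting to obtain one from generalized flows that record this information until a particle reaches the apex of the cone.

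\end{document}
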